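\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\eps}{\varepsilon}

\title{Dehn fillings, horizontal slopes, and Euler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martelli's extension of Thurston's Dehn filling theorem to irreducible $3$-manifolds bounded by tori. All the degenerations of the Seifert pieces are controlled by one elementary inequality. The original statement overlooks three kinds of exceptions: we give an example of each, and prove the theorem with the exceptions made explicit.

The two finiteness theorems that Martelli deduced from it, on link complements and on $2$-handle cobordisms, hold unchanged. We include their proofs.
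\end{abstract}

\maketitle

\section*{Introduction}

Martelli \cite{Ma} assigns to a geometrizable $3$-manifold a generalized volume $\Vol$ and a generalized Euler number $e$. His main theorem concerns a convergent sequence of Dehn fillings $N(s^i)$ of an irreducible manifold $N$, whose limit slopes bound no disc or annulus. It asserts that, on a subsequence, either the volumes tend to $\Vol(N)$ from below or the Euler numbers diverge. The purpose of this paper is to simplify its proof.

The statement, as it appears in \cite[Theorem 2.5]{Ma} (we refer throughout to the arXiv version), needs three corrections. On $T\times[0,1]$ the two limits must differ even when they are irrational. The volumes may converge to the volume of a proper submanifold of $N$. Finally, there is a family of torus bundles on which both invariants are constant. The corrected statement is Theorem~\ref{filling:teo}. It uses the same invariants, and departs from the original only where counterexamples force it to: see Remark~\ref{sharp:rem}.

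The closest earlier work is the proof in \cite{Ma}, the only one we know of. We keep its outline: cut $N$ into geometric pieces, apply Thurston's theorem to the hyperbolic ones, and remove by induction those that become solid tori. The difficulty lies in the Seifert pieces on which a slope tends to the fiber. In \cite{Ma} one lists the pieces that can become solid tori, products, or twisted interval bundles, and works out the meridian or the gluing map in each case. A further argument treats the pieces that survive. Here no piece is listed and no gluing map is computed. All four cases follow from Lemma~\ref{key:lemma}, which says only that a large sum has a large term. Iterating it also settles chains of products and torus bundles, which are only sketched in \cite{Ma}.

The sum in question is familiar from the theory of graph manifolds. It is essentially the relative Euler number of Luecke and Wu \cite{LW}, and its relation to horizontal surfaces is used by Neumann \cite{Ne} and by Buyalo and Svetlov \cite{BS}. Other finiteness results for fillings along several tori are due to Cooper and Lackenby \cite{CL}, Gordon \cite{Go2}, and Rieck and Yamashita \cite{RY}.

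Section~\ref{finiteness:section} recalls the two applications. The Dehn filling theorem is stated and proved in Section~\ref{filling:section}, where the proof takes up Subsections~\ref{start:subsection} to~\ref{end:subsection}. The applications are deduced in Sections~\ref{links:section} and~\ref{handles:section}, along the lines of \cite{Ma}. No result of \cite{Ma} is assumed.

\section{Two finiteness theorems}\label{finiteness:section}

The following are Theorems 1.1 and 1.3 of \cite{Ma}. All $3$-manifolds in this paper are compact, connected and oriented, and each boundary component is a torus.

\subsection{Link complements}
Let $L\subset M$ be a link. Take an essential disc in the exterior of one component, or an essential annulus joining the two boundary tori of the exterior of two components. A full \emph{twist} along this surface moves the remaining components, and produces a link with the same exterior as $L$.

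\begin{teo}\label{links:teo}
In a closed $3$-manifold $M$, the links with a given exterior form finitely many classes under homeomorphisms of $M$ and twists along discs and annuli.
\end{teo}

\subsection{Cobordisms}
A framed link in $M$ determines a cobordism, made of $M\times[0,1]$ and of one $2$-handle for each component.

\begin{teo}\label{handles:teo}
Fix closed $3$-manifolds $M$, $M'$ and a link $L\subset M$. As the framing of $L$ varies, only finitely many cobordisms from $M$ to $M'$ arise, up to diffeomorphisms that are the identity on $M$.
\end{teo}

\section{Dehn filling}\label{filling:section}

Subsections~\ref{slopes:subsection} to~\ref{invariants:subsection} contain classical facts and the definitions of the two invariants. The notation $a_i\nearrow a$ means that $a_i\to a$ and every $a_i$ is smaller than $a$.

\subsection{Slopes}\label{slopes:subsection}
Given a homology basis $(m,l)$ of a torus, we identify the slope $\pm(pm+ql)$ with the point $q/p$ of the circle $\R\cup\{\infty\}$. The intersection number of two slopes is $\Delta(q/p,q'/p')=|qp'-pq'|$. Thus $\Delta(s,\infty)$ is the denominator of $s$, and
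\begin{equation}\label{delta:eqn}
\Delta(s,t)=\Delta(s,\infty)\,\Delta(t,\infty)\,|s-t|\qquad (s,t\neq\infty).
\end{equation}
A bounded interval contains finitely many fractions of bounded denominator. Since any slope can be given the coordinate $\infty$, it follows that
\begin{equation}\label{denominator:eqn}
\text{if } s^i\to\lambda \text{ and } s^i\neq\lambda,\text{ then }\Delta(s^i,t)\to\infty\text{ for each slope }t\neq\lambda.
\end{equation}
A sequence \emph{stays away} from a slope if no subsequence converges to that slope. The Dehn filling of $N$ along a vector of slopes $s$ is written $N(s)$.

\subsection{Seifert manifolds}\label{Seifert:subsection}
See \cite{Sc} and \cite[Chapter 2]{Ha} for these facts. We write $\chi$ for the Euler characteristic of the base orbifold of a Seifert fibration, and $\eps$ for the Euler number of a closed one. On each boundary torus $T$ of a Seifert manifold $B$ we use a positive basis in which the fiber is $\infty$. The fibration extends to any filling along finite slopes $t_T$, and
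\begin{equation}\label{Seifert:eqn}
\chi(B(t))=\chi(B)+\sum_T\frac1{\Delta(t_T,\infty)},\qquad \eps(B(t))=c_B+\sum_T t_T .
\end{equation}
In the second formula all the tori are filled, and $c_B$ does not depend on $t$. A surface is \emph{horizontal} if it is transverse to the fibers. A closed fibration containing one has $\eps=0$. A closed Seifert manifold with $\chi\leqslant0$ or $\eps\neq0$ is irreducible.

A Seifert manifold with non-empty boundary is of one of four \emph{types}:
\begin{itemize}
\item a solid torus, whose meridian disc is horizontal;
\item a \emph{product} $T\times[0,1]$, where each slope $\gamma$ other than the fiber spans a horizontal annulus $\gamma\times[0,1]$;
\item the twisted interval bundle $W$ over the Klein bottle: it has two fibrations, and the fiber of each is the boundary slope of a surface horizontal for the other;
\item a manifold with $\chi<0$, whose fibration is unique up to isotopy.
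\end{itemize}

\subsection{Hyperbolic manifolds}
Let $H$ be hyperbolic, always meaning that its interior is complete of finite volume. Fill a fixed non-empty set of boundary tori, each along a sequence of pairwise distinct slopes. Thurston's theorem says that the fillings $H_i$ are eventually hyperbolic, that $\Vol(H_i)\nearrow\Vol(H)$, and that the unit-area flat structures on the unfilled cusps converge to those of $H$. See \cite[Chapters 5 and 6]{Th} and \cite{NZ}.

\subsection{Decomposition into pieces}
We use the JSJ theorem and the hyperbolization of Haken manifolds in the following form \cite[Chapter 1]{AFW}. Suppose that a non-empty family of tori cuts $M$ into hyperbolic and Seifert manifolds, and that
\begin{itemize}
\item[(J)] none of these is a solid torus or a product, and no slope on a torus of the family is a fiber of both sides.
\end{itemize}
Both fibers of $W$ count here. Then $M$ is irreducible, it is not hyperbolic, Seifert, or a torus bundle, and the family is unique up to isotopy. We call the complementary manifolds the \emph{pieces} of $M$. A hyperbolic or Seifert manifold is its own only piece.

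An irreducible manifold is \emph{geometrizable} if it is hyperbolic, Seifert, a torus bundle, or has a decomposition satisfying (J). Every irreducible manifold with non-empty boundary is geometrizable. (In \cite{Ma} a piece $W$ is replaced by its core Klein bottle. This does not affect the invariants.)

\subsection{Generalized volume and Euler number}\label{invariants:subsection}
Let $M$ be geometrizable. To obtain $\Vol(M)$, add the volumes of the hyperbolic pieces and the numbers $-\chi$ of the Seifert pieces with $\chi<0$. Torus bundles have volume zero.

For closed $M$, the number $e(M)$ is defined as follows.
\begin{itemize}
\item If $M$ is hyperbolic, $e(M)=0$.
\item If $M$ is Seifert with $\chi\leqslant0$, then $e(M)=|\eps|$. With $\chi>0$, it is $|\pi_1(M)|$ if this is finite, and $0$ if not.
\item If $M$ is a torus bundle with Anosov monodromy, $e(M)$ is the least value of $|b|+|c|$ over the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ representing the monodromy in some basis.
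\item Otherwise $M$ has a decomposition satisfying (J). Take the largest intersection number between two preferred slopes on opposite sides of one of its tori. Then $e(M)$ is the minimum of this number over all choices of sections.
\end{itemize}
Here the \emph{preferred slopes} of a hyperbolic piece are, on each cusp, those of the two shortest lengths. The preferred slopes of $W$ are its two fibers. Any other Seifert piece $B$ is a filling of a circle bundle along slopes in the interval $(0,1)$, in coordinates where a section $F$ of the bundle has slope $0$. We call $F$ a \emph{section} of $B$. The preferred slopes on each torus of $\partial B$ are the fiber and the slope of $F$.

Note that $e(M)\geqslant|\eps|$ for every closed Seifert manifold. Indeed, let $\chi>0$ and $\eps\neq0$, so that $\pi_1(M)$ is finite. If the base is a sphere, $|H_1(M)|$ is $|\eps|$ times the product of the cone orders. If it is a projective plane, apply this to the double cover, which has Euler number $\pm2\eps$.

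\subsection{Sequences of slopes}
Let $N$ have $k\geqslant1$ boundary tori. A sequence of vectors of slopes $s^i=(s^i_1,\ldots,s^i_k)$ with limit $\lambda\in(\R\cup\{\infty\})^k$ is \emph{essential} if $s^i_j\neq\lambda_j$ for all $i$ and $j$.

\begin{teo}\label{filling:teo}
Let $N$ be irreducible, and let $s^i\to\lambda$ be an essential sequence. Assume that no $\lambda_j$ is the boundary slope of a disc in $N$, and that no $\lambda_j,\lambda_{j'}$ with $j\neq j'$ are the boundary slopes of an annulus. If $N=T\times[0,1]$, assume also that $\lambda_1\neq\lambda_2$ in $T$.

Then, on a subsequence, the manifolds $N(s^i)$ are geometrizable and satisfy one of the following:
\begin{itemize}
\item[(a)] $\Vol(N(s^i))\nearrow\Vol(N_*)$, where $N_*$ is a union of pieces of $N$ of which every $N(s^i)$ is a Dehn filling. We have $N_*=N$ unless the fillings turn a piece of $N$ into a solid torus.
\item[(b)] $e(N(s^i))\nearrow\infty$.
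\item[(c)] $N(s^i)$ is the torus bundle with monodromy $\left(\begin{smallmatrix}0&-1\\1&n_i\end{smallmatrix}\right)$, and $|n_i|\to\infty$.
\end{itemize}
\end{teo}

\subsection{Examples}
The statement in \cite{Ma} has no separate condition for $T\times[0,1]$, has $N$ in place of $N_*$, and omits (c). Each of the following satisfies its hypotheses but not its conclusion.
\begin{itemize}
\item On $N=T\times[0,1]$, let $s^i_1,s^i_2$ be consecutive convergents of an irrational number. The limits are not slopes, so they bound nothing. Yet $N(s^i)=S^3$ for all $i$.
\item Let $C$ fiber over an annulus with one cone point of order $2$. Form $N$ by gluing $C$ to a one-cusped hyperbolic manifold $H$, and take $s^i=i$. As usual for cable spaces \cite{Go1}, $C$ becomes a solid torus. Its meridian is $-c_C-i$ by \eqref{Seifert:eqn}. Hence $N(s^i)$ is eventually a hyperbolic filling of $H$, so $e=0$, and the volumes tend to $\Vol(H)=\Vol(N)-\frac12$.
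\item In the torus bundle with monodromy $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, let $N$ be the exterior of a curve of class $(1,0)$ in a torus fiber. Its only piece is a pair of pants times $S^1$, so $\Vol(N)=1$. Surgeries on the curve multiply the monodromy by $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$, and give the bundles in (c). For $|n|\geqslant3$ these have $\Vol=0$ and $e=2$.
\end{itemize}

\begin{rem}\label{sharp:rem}
The corrections lose nothing. If the subsequence given by Theorem~\ref{filling:teo} has unbounded $e$, or satisfies (a) with $N_*=N$, we obtain the conclusion of \cite{Ma}. Otherwise $e$ is bounded and the volumes do not tend to $\Vol(N)$ from below, so that subsequence is itself a counterexample to the original statement. In the excluded case on $T\times[0,1]$ we have $\Vol=0$ and $e=\Delta(s_1^i,s_2^i)$, so the original conclusion holds exactly when these numbers are unbounded.
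\end{rem}

\subsection{Beginning of the proof of Theorem~\ref{filling:teo}}\label{start:subsection}
We pass to subsequences freely. In particular, the slopes on each boundary torus are pairwise distinct.

\subsubsection{Volume zero}
If $N$ is a solid torus, a product, or $W$, then $N(s^i)$ is Seifert with finite fundamental group of order tending to infinity, which gives (b). For a solid torus with meridian $\mu$ the order is $\Delta(s^i,\mu)$, and \eqref{denominator:eqn} applies. For a product it is $\Delta(s^i_1,s^i_2)$, and we use \eqref{delta:eqn} and \eqref{denominator:eqn} in a basis where both limits are finite. For $W$ the group is $\langle x,y\mid xyx^{-1}y,\ x^{2p}y^q\rangle$, of order $4|pq|$, where $s^i=q/p$ in the basis $(x^2,y)$.

\subsubsection{Steep pieces}
From now on $N$ is none of these three manifolds, so each Seifert piece meeting $\partial N$ has $\chi<0$. Fibers on two boundary tori of a piece cobound an annulus. Therefore
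\begin{itemize}
\item[$(*)$] each Seifert piece carries at most one limit $\lambda_j$ equal to its fiber.
\end{itemize}
We prove the theorem assuming only $(*)$, by induction on the number of pieces. Call a Seifert piece \emph{steep} if it carries exactly one such limit.

For a piece $B$, let $B(i)\subset N(s^i)$ be its filling along the slopes $s^i_j$ that lie on it. If $B$ is hyperbolic, so is $B(i)$. As the cusp shapes converge, its preferred slopes range in a finite set, and we may assume that they are independent of $i$. If $B$ is Seifert, its fibration extends to $B(i)$. When $B(i)$ has boundary, we may assume that its type is independent of $i$.

If $B$ meets $\partial N$ and is not steep, then
\begin{equation}\label{volume:eqn}
0<\Vol(B(i))\nearrow\Vol(B),
\end{equation}
by Thurston's theorem or by \eqref{denominator:eqn} and \eqref{Seifert:eqn}. So only steep pieces can change type. If $B$ is steep, exactly one of its filling slopes tends to $\infty$ and the others are bounded. Hence
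\begin{equation}\label{Euler:eqn}
|E_i|\to\infty,\qquad\text{where } E_i=c_B+\sum_{s^i_j\text{ on }B}s^i_j .
\end{equation}

If there is no steep piece, the $B(i)$ are the pieces of $N(s^i)$ by (J), and \eqref{volume:eqn} gives (a) with $N_*=N$. If $N$ is itself Seifert and steep, then $e(N(s^i))\geqslant|E_i|$ gives (b). We may thus assume that $N$ has a steep piece and at least one decomposing torus.

\subsection{Horizontal slopes}
Let $B$ be steep. A vector of slopes $t=(t_T)$, indexed by the tori of $\partial B(i)$, is \emph{horizontal} if it consists of the boundary slopes of a horizontal surface or of a section of $B(i)$. Its entries are finite.

\begin{lemma}\label{key:lemma}
On each torus $T$ of $\partial B(i)$, let $g^i_T$ be a sequence of slopes that stays away from the fiber. There are numbers $R_i\to\infty$ such that, for large $i$, every horizontal vector $t$ of $B(i)$ satisfies
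$$\frac{\Delta(t_T,g^i_T)}{\Delta(t_T,\infty)}\ \geqslant\ |t_T-g^i_T|\ \geqslant\ R_i\qquad\text{for some }T.$$
\end{lemma}

\begin{proof}
Filling $B(i)$ along $t$ gives Euler number $E_i+\sum t_T$. This is zero for a horizontal surface, and for a section it lies between zero and the number of singular fibers. So it is bounded independently of $i$ and $t$, as are the $g^i_T$. Hence $\sum_T(t_T-g^i_T)=-E_i+O(1)$, and by \eqref{Euler:eqn} some term of this sum is large. The first inequality follows from \eqref{delta:eqn}.
\end{proof}

Taking $g^i_T=0$, we see that horizontal slopes tend to the fiber when $\partial B(i)$ is a single torus. This applies to the meridian if $B(i)$ is a solid torus, and to the second fiber if $B(i)\cong W$.

\subsection{End of the proof}\label{end:subsection}

\subsubsection{Solid tori}
Suppose that some $B(i)$ is a solid torus, and let $N'$ be the union of the other pieces. Then $N(s^i)$ is a filling of $N'$, the new slope being the meridian of $B(i)$. These meridians tend to the fiber of $B$ and differ from it. By (J), that fiber is not a fiber of the adjacent piece. So the new sequence is essential and satisfies $(*)$. We conclude by induction, or by the case of volume zero if $N'=W$.

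Assume from now on that no $B(i)$ is a solid torus.

\subsubsection{Chains}
A \emph{chain} is a finite or infinite sequence $B_1,B_2,\ldots$ of pieces that become products, met consecutively by a path that crosses each $B_j(i)$ from one boundary torus to the other. Let $f_j$ be the fiber of $B_j$. On the first torus choose a slope $f_0$, possibly depending on $i$, that stays away from $f_1$. If the chain ends with $B_r$, choose in the same way $f_{r+1}$ on the last torus, staying away from $f_r$.

For each $i$, slide all these slopes through the products to a common torus, and set $d_j=\Delta(f_0,f_j)$. We claim that there are $R_i\to\infty$ such that
\begin{equation}\label{chain:eqn}
d_{j+1}\geqslant (R_i)^{j}\qquad\text{for each $B_j$ in the chain.}
\end{equation}
Before sliding, $f_{j-1}$ and $f_{j+1}$ lie on the two tori of $\partial B_j(i)$ and stay away from the fiber, by (J) or by choice. Use them as the slopes $g^i_T$ in Lemma~\ref{key:lemma}. Since $N$ has finitely many pieces, the same $R_i>1$ serve for all $j$. We have $d_0=0$ and $d_1\geqslant1$. If $d_j>d_{j-1}$, then $f_0\neq f_j$, so $f_0$ spans a horizontal annulus in $B_j(i)$. The lemma gives
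$$\max\{d_{j-1},d_{j+1}\}\geqslant R_i\,d_j .$$
Therefore $d_{j+1}\geqslant R_i\,d_j>d_j$, and \eqref{chain:eqn} follows by induction.

\subsubsection{If every piece becomes a product}
The $r$ pieces form a cycle, and $N(s^i)$ is a torus bundle with some monodromy $\psi_i\in SL_2(\Z)$. Go around the cycle infinitely many times, taking as $f_0$ the fiber of the piece before $B_1$. Then \eqref{chain:eqn} gives
$$\Delta(f_0,\psi_i^n(f_0))\geqslant (R_i)^{nr-1}\qquad\text{for all }n\geqslant1.$$
So $\psi_i$ has spectral radius at least $R_i$. It is thus Anosov, and $|{\rm tr}\,\psi_i|\to\infty$.

Write $\psi_i=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $|b|+|c|=e(N(s^i))$. If these numbers are unbounded we get (b). Otherwise $ad=1+bc$ is bounded while $|a+d|\to\infty$, so eventually $ad=0$ and $bc=-1$. Up to the order and signs of the basis vectors, this is (c).

\subsubsection{If some piece does not become a product}
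Let $A$ be any such piece, and let $T$ be a torus of $\partial A(i)$. We single out some slopes on $T$, called \emph{guides}, which are preferred slopes of $A(i)$ for every choice of section.

If $A$ is Seifert, the guides are the one or two fibers of $A(i)$. Each converges to a fiber of $A$: it is constant, unless $A$ is steep and it is the second fiber of $A(i)\cong W$, a case covered by Lemma~\ref{key:lemma}. If $A$ is hyperbolic and the piece across $T$ is steep, take as guide a fixed preferred slope other than the fiber of that piece. In both cases a guide stays away from the fibers of the piece across $T$.

The products form finitely many maximal chains. Collapse each chain to a torus, which does not change $N(s^i)$. The resulting decomposition satisfies (J). Indeed, on a torus that does not come from a chain, fibers from the two sides have different limits. On a torus that does, any guides from the two sides have $\Delta\geqslant R_i$, by \eqref{chain:eqn} applied with these guides as $f_0$ and $f_{r+1}$. So $N(s^i)$ is geometrizable, and its pieces are the $A(i)$.

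If there is a chain, the last inequality gives $e(N(s^i))\geqslant R_i$. If there is none, apply Lemma~\ref{key:lemma} to a steep piece $B$, with guides from the opposite sides of its tori as the $g^i_T$. Whatever the section, the preferred slopes of $B(i)$ other than the fiber of $B$ form a horizontal vector. Hence $e(N(s^i))\geqslant R_i$ again. In both cases (b) holds, and Theorem~\ref{filling:teo} is proved. \qed

\begin{rem}\label{summand:rem}
Each of (a), (b), (c) produces infinitely many homeomorphism types; in (c), the torsion of $H_1$ has order $|n_i-2|$. We use this as follows. Let $N$ have non-empty boundary, and suppose that the $N(s^i)$ are all homeomorphic. Choose a prime summand $X$ of $N$ with non-empty boundary. It is irreducible, and its fillings $X(s^i)$ are connected summands of one manifold. By uniqueness of prime decompositions \cite[Chapter 1]{Ha}, they fall into finitely many types. So no subsequence satisfies the hypotheses of Theorem~\ref{filling:teo} on $X$. If $X$ is not a solid torus or a product, no essential subsequence satisfies even $(*)$.
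\end{rem}

\section{Links}\label{links:section}

We prove Theorem~\ref{links:teo}. Up to homeomorphism, a link in $M$ with exterior $N$ is the union of the cores of a filling $N(s)\cong M$.

\subsection{Twisting slopes}
Let $Y$ be a partial filling of $N$ along some entries of $s$. Let $\tau$ be a twist of $Y$ along a disc, or along an annulus joining two different boundary tori, with boundary essential in $\partial Y$. Applying $\tau$ to the remaining entries gives a vector $s'$. These moves generate an equivalence relation on vectors of slopes.

The map $\tau$ extends to a homeomorphism $N(s)\to N(s')$. It pulls the cores of $N(s')$ back to the cores of $N(s)$, twisted along the same surface. If the annulus compresses in the exterior of its two components, the twist is isotopic to a product of twists along the two resulting discs: rotate the region between the annulus and the discs about its axis. So equivalent vectors give links related as in Theorem~\ref{links:teo}.

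\subsection{Proof of Theorem~\ref{links:teo}}
We show that the vectors with $N(s)\cong M$ form finitely many classes, by induction on the number of boundary tori of $N$. With no tori this is trivial. Suppose that $s^1,s^2,\ldots$ are pairwise inequivalent. No coordinate takes the same value infinitely often, even after replacing the $s^i$ by equivalent vectors, because we could fill along that value and apply the induction hypothesis.

Let $X$ be as in Remark~\ref{summand:rem}. Its discs and annuli can be taken to lie in $N$. If $X$ is a solid torus, the intersection numbers of the slopes with its meridian are bounded, and disc twists bring the slopes into a finite set. If $X$ is a product, annulus twists act transitively on the slopes of one boundary torus. Both cases are therefore impossible.

Otherwise, in each Seifert piece of $X$ meeting $\partial X$, choose one torus of $\partial X$ and join it by fibered annuli to the other tori of $\partial X$ in that piece. A twist along such an annulus changes the slopes at its ends by $\pm1$. We can thus put the slopes on the other tori in $[0,1]\cup\{\infty\}$. Since no value is repeated infinitely often, some subsequence is essential and satisfies $(*)$. This contradicts Remark~\ref{summand:rem}. \qed

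\section{Two-handles}\label{handles:section}

We prove Theorem~\ref{handles:teo} by induction on the number of components of $L$, starting from the empty link. Suppose that framings $s^1,s^2,\ldots$ give pairwise distinct cobordisms from $M$ to $M'$. No component receives the same framing infinitely often, because we could attach its handle first and apply the induction hypothesis to the others. So a subsequence of the $s^i$, viewed as slopes on the exterior of $L$, is essential and converges to the meridians.

These limits are rational. By Remark~\ref{summand:rem}, either a meridian bounds a disc in the exterior, or the meridians of two components cobound an annulus. Capping off with meridian discs, we get a sphere that meets a component $K$ transversely in one point, and the rest of $L$ in at most one point.

Choose a neighborhood $S^2\times[0,1]$ of this sphere that meets $L$ in vertical arcs through one or both poles. Rotate $S^2\times\{u\}$ about the poles by the angle $4\pi u$. This defines a diffeomorphism of $M$ that fixes $L$ and changes the framing of $K$ by $\pm2$. It is isotopic to the identity, because $\pi_1(SO(3))=\Z/2$, so it does not change the cobordism. Its powers reduce the framing of $K$ to one of two values. One of these occurs infinitely often, which we have seen to be impossible. \qed

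\end{document}
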